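\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pp}{\mathfrak p}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gap}{gap}

\title[Extremal Beurling--Selberg approximation]{The extremal constant in spectral Beurling--Selberg approximation, and Chebotarev--Sato--Tate estimates for moving sets}
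\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the spectral Beurling--Selberg problem on a compact Riemannian $d$-manifold to leading order. If $\partial A$ is rectifiable of codimension $q$, the least $L^1$-gap between a majorant and a minorant of $\ind_A$ with spectrum below $T$ is asymptotic to $(4\pi)^q\omega_q^{-1}\HH^{d-q}(\partial A)T^{-q/2}$. Nearly extremal pairs can be chosen Lipschitz in $A$ for the Hausdorff distance. Under the motivic Riemann hypothesis we then prove a Chebotarev--Sato--Tate theorem for $(\alpha,q)$-Minkowski families with power saving $q\min\{1/(D+q),(1+\alpha)/(D+q+1)\}$, where $D$ is the dimension of the Sato--Tate group. This improves El Kaouni's exponent, allows disconnected groups, and covers the whole range $\alpha>-1$. For connected groups and $q\le1$, $q<D$, the error term, logarithms included, is the best that follows from the character sum estimates used.
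\end{abstract}
\maketitle

\section{Introduction}

Selberg's polynomials of degree $n$ enclose the indicator of an arc of $\R/\Z$ with an $L^1$-gap of $2/(n+1)$, see \cite{Va}. On a compact Riemannian manifold $(\M,g)$ of dimension $d$, the corresponding extremal quantity for $A\subset\M$ is
$$
\gap(A,T):=\inf\Big\{\int_\M(P^+-P^-):\ P^-\le\ind_A\le P^+\Big\},
$$
where $P^\pm$ are real combinations of Laplace eigenfunctions with eigenvalues below $T$.

Suppose that $\vol((\partial A)^{(r)})\ll r^q$, where $S^{(r)}$ is the $r$-tube around $S$. The polynomials of Colzani, Gigante and Travaglini \cite{CGT} give $\gap(A,T)\ll T^{-q/2}$, with a constant which they note is not optimal. El Kaouni \cite[Theorem 3.3]{EK} constructed polynomials that are stable under Hausdorff perturbations of $A$, with gap $O(T^{-q/2+\eps})$. Extremal constants are known in radial situations, such as Euclidean balls \cite{HV} and spherical caps and layers \cite{LV,DT}.

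Our first result determines the constant in general and shows that stability can be had at the same time. Let $\omega_q$ be the volume of the unit ball in $\R^q$, and put
$$c_q:=(4\pi)^q/\omega_q.$$
The regular sets below are defined in Section \ref{notation}. They include $C^1$ submanifolds, boundaries of Lipschitz domains, and compact subanalytic sets.

\begin{theorem}\label{A}
\begin{enumerate}
\item For every $A\subset\M$ and $T\ge1$,
$$\gap(A,T)\asymp_\M\vol\big((\partial A)^{(T^{-1/2})}\big).$$
\item If $\partial A$ is regular of codimension $q$, then
$$\lim_{T\to\infty}T^{q/2}\gap(A,T)=c_q\,\HH^{d-q}(\partial A).$$
\item For every $\eps>0$, the constant $c_q+\eps$ is achieved by polynomials which depend on $A$ in a Lipschitz manner, in the sense of Proposition \ref{construction}(2).
\end{enumerate}
\end{theorem}

The upper bound in (1) is due to \cite{CGT}. For a Lipschitz domain, the limit in (2) is $2\pi$ times the perimeter.

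We turn to the arithmetic. Let $M$ be a motive over a number field $K$ of degree $n_K$. Let $G$ be its Sato--Tate group, of dimension $D\ge1$ and rank $d$, with Haar probability measure $\mu$. Let $L/K$ be a finite Galois extension with group $\Gamma$, and let $C\subset\Gamma$ be a nonempty union of conjugacy classes. Outside a finite set $S_0$, a prime $\pp$ has Frobenius classes $y_\pp$ in $G$ and $c_\pp$ in $\Gamma$. Primes in $S_0$ are always omitted. For a family $\A=(A_\pp)$ of conjugacy-invariant Borel subsets of $G$, put
\begin{align*}
\pi_{\A,C}(x)&:=\#\{\pp:N\pp\le x,\ y_\pp\in A_\pp,\ c_\pp\in C\},\\
\Delta_{\A,C}(x)&:=\pi_{\A,C}(x)-\frac{|C|}{|\Gamma|}\sum_{N\pp\le x}\mu(A_\pp).
\end{align*}

The following extends \cite[Definition 5.9]{EK}, where $G$ is connected, $\alpha\ge0$ and $q\le d$. The distance $d_*$ is a truncated Hausdorff distance for sets and their complements, defined in \eqref{dstar}.

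\begin{definition}\label{family}
Let $\alpha\in\R$ and $0<q\le D$. We call $\A$ an \emph{$(\alpha,q)$-Minkowski family} if there are $C_\A\ge1$ and $K_\A\ge0$ with the following properties.
\begin{enumerate}
\item $\mu((\partial A_\pp)^{(r)})\le C_\A r^q$ for all $\pp$ and $r>0$.
\item Order the primes by norm. For $x\ge2$, the sum of $d_*(A_\pp,A_{\pp'})$ over consecutive primes $\pp,\pp'$ with norms in $(x/2,x]$ is at most $K_\A x^{-\alpha}$.
\end{enumerate}
\end{definition}

All the following results assume the Riemann hypothesis for the relevant $L$-functions. For $G=\mathrm{SU}(2)$ and a fixed interval, Murty \cite{Mu} obtained the error $x^{3/4}$ up to logarithms, and Rouse and Thorner \cite{RT} obtained $O(x^{3/4})$. Bucur, Fit\'e and Kedlaya \cite{BFK} saved the power $1/(D+d)$ for trace intervals of abelian varieties. El Kaouni \cite[Theorems 5.3 and 5.11]{EK} saved $q/(D+d)$ for fixed sets, and
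$$
\beta_G=q\min\Big\{\frac1{D+d},\frac{1+2\alpha}{D+d+2}\Big\}
$$
for families with $\alpha\ge0$. Amri \cite{Am} combined \cite{CGT} with Plancherel's theorem and the Cauchy--Schwarz inequality. For fixed sets and integer $q$ this raises the saving to $q/(D+q)$. He also gives a variant for prime-dependent regions and applies it to a problem of Lang--Trotter type.

Put
$$\theta_1:=\frac q{D+q},\qquad\theta_2:=\frac q{D+q+1}.$$
Our only arithmetic input is a character sum estimate, Hypothesis \ref{H}, with two parameters $\kappa$ and $Q$. The assumptions of \cite[Theorem 5.11]{EK} imply it with $\kappa\ll_Gn_K$ and with $Q$ equal to the conductor parameter $S_{L/K}(M)$ of that paper.

\begin{theorem}\label{B}
Assume Hypothesis \ref{H}, with $G$ not necessarily connected. Let $\A$ be an $(\alpha,q)$-Minkowski family with $-1<\alpha\le1$ and $0<q<D$. If $x\ge2$ and
$$X=X(x):=\frac{|C|}{|\Gamma|^2}\,\frac{x}{\kappa^2\log^2(Qx)}\ge1,$$
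then
$$
\Delta_{\A,C}(x)\ll_{G,q}C_\A\frac{|C|}{|\Gamma|}\frac x{\log x}\bigg(X^{-\theta_1}+\Big(\frac{K_\A}{x^\alpha X}\Big)^{\theta_2}\bigg).
$$
For $q=D$ the same holds with an additional factor $\log^2(2X)$.
\end{theorem}

A family with $\alpha>1$ is also a $(1,q)$-family. So for all $\alpha>-1$ the power saving is
$$\beta=q\min\Big\{\frac1{D+q},\frac{1+\alpha}{D+q+1}\Big\}.$$
We have $\beta\ge\beta_G$, with equality only if $q=d$ and $\alpha\ge1/(D+d)$. For $q=1$ and $\alpha=0$ the values are as follows.
$$
\begin{array}{c|cccc}
G&\mathrm{SU}(2)&\mathrm{SU}(2)^2&\mathrm U(3)&\mathrm{USp}(4)\\\hline
\beta_G&1/6&1/10&1/14&1/14\\
\beta&1/5&1/8&1/11&1/12
\end{array}
$$
Inserting Amri's argument into the summation by parts of \cite{EK} would give only $(1+2\alpha)/(D+q+2)$ in the second entry of $\beta$.

For a fixed set, our error is $x^{1-\theta_1}(\log x)^{2\theta_1-1}$. The power of $x$ here is Amri's. The unsmoothed character sums used in \cite{Am} lead to the larger factor $(\log x)^{4\theta_1-1}$. For $\mathrm{SU}(2)$ we obtain $x^{3/4}(\log x)^{-1/2}$.

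The range $\alpha>-1$ cannot be enlarged, whatever the classes $y_\pp$ are. Indeed, condition (2) of Definition \ref{family} is vacuous for $\alpha=-1$. One may then take for $A_\pp$ whichever of a small ball about the identity and its complement misses $y_\pp$, so that $\pi_{\A,C}=0$.

Our last theorem shows that the error term is also exact, relative to Hypothesis \ref{H}. It treats $q\le1$, the only case in which a set can have measure strictly between $0$ and $1$ in a connected group. Let $\mathfrak t$ be the Lie algebra of a maximal torus. Call $\theta_0\in\mathfrak t$ \emph{generic} if $\exp\theta_0$ has trivial stabilizer in the Weyl group. Call a conjugacy-invariant Borel set \emph{curved} if its preimage in $\mathfrak t$ is, near some generic boundary point, a smooth domain whose boundary has nonzero Gauss--Kronecker curvature. In rank one the curvature condition is empty.

\begin{theorem}\label{C}
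Assume the Riemann hypothesis for $\zeta(s)$. Let $G$ be any compact connected Lie group, let $K=\Q$, and let $\Gamma$ be trivial.
\begin{enumerate}
\item Let $0<q\le1$, $q<D$ and $-1<\alpha\le1$. There are classes $(y_p)$ satisfying Hypothesis \ref{H}, numbers $x_n\to\infty$, and $(\alpha,q)$-Minkowski families $\A_n$ with $C_{\A_n},K_{\A_n}$ bounded, such that
$$\Delta_{\A_n,C}(x_n)\gg\frac{x_n}{\log x_n}\Big(X(x_n)^{-\theta_1}+\big(x_n^\alpha X(x_n)\big)^{-\theta_2}\Big).$$
If $\alpha\ge1/(D+q)$, each $\A_n$ is a constant family.
\item If $D\ge2$ and $A$ is any curved set, there are classes $(y_p)$ satisfying Hypothesis \ref{H} and numbers $x_n\to\infty$ with
$$\Delta_{A,C}(x_n)\gg\frac{x_n}{\log x_n}X(x_n)^{-1/(D+1)}.$$
\end{enumerate}
\end{theorem}

The classes in Theorem \ref{C} are random and do not come from a motive. For an elliptic curve and a fixed interval, the error is conjectured to be $O(x^{1/2+\eps})$ \cite{AT}. We do not settle this conjecture. We show that it does not follow from Hypothesis \ref{H}. Some geometric condition is needed in (2), since boxes admit better exponents in higher rank, compare \cite{FLX}.

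Theorem \ref{A} is proved by transplanting the extremal functions of Beurling and Siegel to $\M$ and correcting the defect by a positive envelope, an idea taken from \cite{CGT}. In Theorem \ref{B} we apply Plancherel's theorem, as in \cite{Am}, but on $\R\times G$, where $\R$ carries the variable $\log N\pp$. We then refine the approximation in both variables at once. Theorem \ref{C} is in the spirit of the random Beurling primes of \cite{DMV}.

\subsection*{Organization of the manuscript}
Section \ref{notation} fixes notation, and Section \ref{spectral} proves Theorem \ref{A}. Section \ref{sums} contains the character sum estimates. Theorems \ref{B} and \ref{C} are proved in Section \ref{equid}, and Section \ref{appl} gives applications. A lemma on rectifiable sets is deferred to the appendix.

\section{Notation and conventions}\label{notation}

\subsection{Tubes and Minkowski content}
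The manifold $\M$ has no boundary and may be disconnected. The distance between different components, and the distance to the empty set, is $+\infty$. We write $A^c$ for the complement, $d_H$ for the Hausdorff distance, and $S^{(r)}=\{x:d_g(x,S)\le r\}$. Given $R\ge1$, put
$$\delta_S:=R\,d_g(\cdot,S),\qquad W_{S,R}:=(1+\delta_S)^{-d-1}.$$
A covering argument gives, for $\lambda\ge1$ and $r\le1$,
\begin{equation}\label{doubling}
\vol(S^{(\lambda r)})\ll_\M\lambda^d\vol(S^{(r)}),\qquad\text{hence}\qquad\int_\M W_{S,R}\ll_\M\vol(S^{(1/R)}).
\end{equation}
A geodesic from $A$ to $A^c$ meets $\partial A$, so
\begin{equation}\label{bdry}
d_g(x,\partial A)=\max\{d_g(x,A),d_g(x,A^c)\}.
\end{equation}

Let $1\le q\le d$ be an integer and $k=d-q$. A compact set $S$ is \emph{regular of codimension $q$} if $\HH^k$-almost all of it is covered by countably many $C^1$ submanifolds of dimension $k$, and
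$$\lim_{r\to0}\frac{\vol(S^{(r)})}{\omega_qr^q}=\HH^k(S)<\infty.$$
By Federer's theorem \cite[3.2.39]{Fe}, this holds for every compact set that is a finite union of Lipschitz images of bounded subsets of $\R^k$. See \cite[Appendix C]{EK} for examples. A \emph{piece} of $S$ is a compact subset $E$ contained in one embedded, possibly disconnected, $C^1$ submanifold $\Sigma$ of dimension $k$. A regular set has pieces with $\HH^k(S\setminus E)$ arbitrarily small.

\subsection{Spectral multipliers}
We write $T=R^2$, and $\Pi_R$ for the real span of the eigenfunctions with eigenvalue below $R^2$. A \emph{multiplier} is a real even function $\Phi\in C_c^\infty(\R)$. We denote by $\Phi_R$ both the operator $\Phi(\sqrt{\Delta_g}/R)$ and its kernel. It multiplies constants and integrals by $\Phi(0)$. It takes values in $\Pi_R$ if $\Phi$ is supported in $(-1,1)$.

On $\R^n$, put $\check\Phi(v)=(2\pi)^{-n}\int\Phi(|\xi|)e^{iv\cdot\xi}d\xi$. On functions depending on only $q$ coordinates, convolution with $\check\Phi$ on $\R^d$ agrees with convolution with $\check\Phi$ on $\R^q$.

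The operator $\Phi_R$ is a semiclassical pseudodifferential operator of order $-\infty$ with principal symbol $\Phi(|\xi|)$ \cite[Theorem 14.9]{Zw}. Hence, for every $n$,
\begin{equation}\label{K1}
|\Phi_R(x,y)|+R^{-1}|\nabla_x\Phi_R(x,y)|\ll_{\M,\Phi,n}R^d(1+Rd_g(x,y))^{-n}.
\end{equation}
Moreover, as $R\to\infty$, uniformly in $z\in\M$ and bounded $v,v'\in T_z\M$,
\begin{equation}\label{K2}
R^{-d}\Phi_R\big(\exp_z(v/R),\exp_z(v'/R)\big)\longrightarrow\check\Phi(v-v').
\end{equation}

\subsection{Compact Lie groups}
We give $G$ a bi-invariant metric. For an irreducible representation $\sigma$ of dimension $d_\sigma$, the character $\chi_\sigma$ is a Laplace eigenfunction. We write its eigenvalue as $\|\sigma\|^2$. The class functions in $\Pi_R$ are combinations of the $\chi_\sigma$ with $\|\sigma\|<R$. The Peter--Weyl theorem and Weyl's law give
\begin{equation}\label{weyl}
\sum_{\|\sigma\|<R}d_\sigma^2\ll_GR^D.
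\end{equation}
With $\bar d=\min(d_g,1)$, define
\begin{equation}\label{dstar}
d_*(A,B):=\max\big\{\|\bar d(\cdot,A)-\bar d(\cdot,B)\|_\infty,\ \|\bar d(\cdot,A^c)-\bar d(\cdot,B^c)\|_\infty\big\}.
\end{equation}
By \eqref{bdry}, we also have $\|\bar d(\cdot,\partial A)-\bar d(\cdot,\partial B)\|_\infty\le d_*(A,B)$.

In \cite{EK} the two conditions of Definition \ref{family} are imposed on a maximal torus, with a tube constant $C_{\partial\A}$ valid for $r<r_0$. Distances to invariant sets can be computed on the torus, and the Weyl density is bounded. So those conditions imply ours, with $C_\A\ll_GC_{\partial\A}+r_0^{-q}$ and a comparable $K_\A$.

\section{Spectral Beurling--Selberg approximation}\label{spectral}

\subsection{The Euclidean models}
We use two classical results.

\smallskip\noindent\emph{Siegel's theorem} \cite{Si}. If $f\ge0$ is continuous and integrable on $\R^q$, and $\int f(v)e^{-iv\cdot\xi}dv=0$ for $|\xi|>1$, then $\int f\ge c_qf(0)$. Equality holds for
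$$\mathsf K(v):=\Big(\frac{2^q}{\omega_q}\int_{|\xi|\le1/2}e^{iv\cdot\xi}d\xi\Big)^2,\qquad\mathsf K(0)=1.$$

\smallskip\noindent\emph{Beurling's majorant} \cite[Lemma 5 and Theorem 6]{Va}. For $q=1$ there is a real even function $\mathsf J\ll(1+|v|)^{-3}$, with integral $1$ and spectrum in $[-1,1]$, such that
$$\mathsf J*\ind_{[0,\infty)}+\tfrac12\mathsf K\ge\ind_{[0,\infty)}.$$

A \emph{model} is one of the sets $\Omega=\R^q$, $\Omega=\{0\}$ or, if $q=1$, a closed half-line with endpoint $0$.

\begin{lemma}\label{models}
Let $0<\eps<1$. There are multipliers $\Phi,\Psi$ supported in $(-1,1)$, and nonnegative Lipschitz functions $a,b$ on $[0,\infty]$ supported in $[0,1]$, with
\begin{gather*}
\Phi(0)=a(0)=1,\qquad b(0)=0,\qquad\Psi(0)\le c_q+\eps,\\
\int_{\R^q}a(|v|)\,dv\le\eps,\qquad\int_{\R^q}b(|v|)\,dv=1,
\end{gather*}
such that for every model $\Omega$ the function $\delta=\operatorname{dist}(\cdot,\Omega)$ satisfies
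\begin{equation}\label{model}
a(\delta)-\check\Phi*a(\delta)-\check\Psi*b(\delta)\le\eps(1+|v|)^{-q-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Take a radial Schwartz function $\chi$ with $0\le\chi\le\chi(0)=1$ and spectrum in $|\xi|\le1/2$. For small $\vartheta>0$, define $\Psi$ by $\check\Psi(v)=\mathsf K((1-\vartheta)v)\chi(\vartheta v)$. Then $\check\Psi\ge\ind_{\{0\}}$ and $\Psi(0)\le(1-\vartheta)^{-q}c_q$.

If $q>1$, take any $\Phi$ supported in $(-1,1)$ with $\Phi(0)=1$. If $q=1$, let $\check\Phi$ be $\mathsf J((1-\vartheta)v)\chi(\vartheta v)$, normalized to have integral $1$. For a half-line $\Omega$, put $B_\Omega=\check\Phi*\ind_\Omega+\frac12\check\Psi$. The difference between $B_\Omega$ and Beurling's majorant is $O((1+|v|)^{-2})$ uniformly in $\vartheta$, and it tends to $0$ uniformly as $\vartheta\to0$. Put $B_{\{0\}}=\check\Psi$. We can thus fix $\vartheta$ so that $\Psi(0)\le c_q+\eps$ and, in both cases,
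$$B_\Omega\ge\ind_\Omega-\tfrac\eps2(1+|v|)^{-q-1/2}.$$

Now take $a(s)=(1-s/\eta)_+$, and take $b$ supported in $[0,\eta]$ with the required normalization. For a half-line, $b(\delta)$ has integral $1/2$. In both cases
$$\check\Phi*a(\delta)+\check\Psi*b(\delta)=B_\Omega+O_\vartheta\big(\eta(1+|v|)^{-q-1}\big).$$
The function $a(\delta)\le1$ differs from $\ind_\Omega$ only for $|v|\le\eta$, where $B_\Omega\ge1-\eps/2-O_\vartheta(\eta)$. This gives \eqref{model} for small $\eta$. For $\Omega=\R^q$ the left side of \eqref{model} vanishes.
\end{proof}

\subsection{Construction of the majorants and minorants}

\begin{proposition}\label{construction}
Fix an integer $1\le q\le d$ and $\eps>0$. To every $A\subset\M$ and $R\ge1$ one can assign $P^\pm_{A,R}\in\Pi_R$, equivariantly under isometries, with the following properties. The implied constants depend only on $\M$ and $\eps$.
\begin{enumerate}
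\item $P^-_{A,R}\le\ind_A\le P^+_{A,R}$ and $P^+_{A,R}-P^-_{A,R}\ll W_{\partial A,R}$.
\item If $h=d_H(\overline A,\overline B)\le1/R$, then
$$|P^+_{A,R}-P^+_{B,R}|\ll Rh\,(W_{\partial A,R}+W_{\partial B,R}).$$
The same holds for the minorants with $h=d_H(\overline{A^c},\overline{B^c})$.
\item If $\partial A$ is regular of codimension $q$, then
$$\limsup_{R\to\infty}R^q\int_\M(P^+_{A,R}-P^-_{A,R})\le(c_q+\eps)\HH^{d-q}(\partial A).$$
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Envelopes.} Fix a multiplier $\Theta$ supported in $(-1,1)$ with $\Theta(0)=1$, independent of $\eps$. For a bounded function $e\ge0$ and $0<\gamma<1$, consider the Peetre maximal function
$$e^*(x):=\sup_ye(y)(1+\gamma Rd_g(x,y))^{-d-1}.$$
With $s=Rd_g(x,y)$, the triangle inequality gives
$$|e^*(y)-e^*(x)|\le\big((1+\gamma s)^{d+1}-1\big)e^*(x)\le\gamma(1+s)^{d+1}e^*(x).$$
By \eqref{K1}, we can fix $\gamma$, depending only on $\M$, so that $|\Theta_Re^*-e^*|\le e^*/2$. Then
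\begin{equation}\label{env}
e\le2\Theta_Re^*\le3e^*.
\end{equation}
We also have $|e_1^*-e_2^*|\le|e_1-e_2|^*$, and
\begin{equation}\label{star}
\big((1+\delta_S)^{-n}\big)^*\ll_\M(1+\delta_S)^{-n}\qquad(0<n\le d+1).
\end{equation}
Likewise, by \eqref{K1}, every multiplier maps a function that is $O(W_{S,R})$ to another such function.

\emph{The polynomials.} With the data of Lemma \ref{models}, put
\begin{gather*}
P^0_A:=\Phi_R[a(\delta_A)]+\Psi_R[b(\delta_A)],\qquad e_A:=\big(a(\delta_A)-P^0_A\big)_+,\\
P^+_{A,R}:=P^0_A+2\Theta_Re_A^*,\qquad P^-_{A,R}:=1-P^+_{A^c,R}.
\end{gather*}
By \eqref{env}, $P^+_{A,R}\ge a(\delta_A)\ge\ind_A$. If $Rd_g(x,y)<\delta_{\partial A}(x)-1$, then $a(\delta_A(y))=\ind_A(x)$ and $b(\delta_A(y))=0$. So \eqref{K1} gives $|P^0_A-\ind_A|+e_A\ll W_{\partial A,R}$. With \eqref{star} this proves (1).

In (2) we have $|\delta_A-\delta_B|\le Rh\le1$. Suppose that $a(\delta_A)\ne a(\delta_B)$ or $b(\delta_A)\neq b(\delta_B)$ at some point. Then the larger of $\delta_A,\delta_B$ lies in $(0,2]$, so the point is within $2/R$ of $\partial A\cup\partial B$. Both differences are therefore $O(Rh(W_{\partial A,R}+W_{\partial B,R}))$. Each subsequent step of the construction preserves this bound.

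\emph{The constant.} Let $S=\partial A$ be regular and $k=d-q$. Let $f$ be $a$, $b$ or $(1+s)^{-q-1/2}$. Dominated convergence in the identity $\int f(\delta_S)=-\int_0^\infty f'(s)\vol(S^{(s/R)})\,ds$ gives
\begin{equation}\label{mink}
R^q\int_\M f(\delta_S)\longrightarrow\HH^k(S)\int_{\R^q}f(|v|)\,dv.
\end{equation}
Off the null set $S$, one of $\delta_A,\delta_{A^c}$ is $0$ and the other is $\delta_S$. Hence
$$\int(P^+_{A,R}-P^-_{A,R})=\int a(\delta_S)+\Psi(0)\int b(\delta_S)+2\int(e_A^*+e_{A^c}^*).$$
By \eqref{mink}, the first two terms contribute at most $(c_q+2\eps)\HH^k(S)$ to the limit. After rescaling $\eps$, and by symmetry, it remains to show that
\begin{equation}\label{defect}
\limsup_{R\to\infty}R^q\int e_A^*\ll_\M\eps\,\HH^k(S).
\end{equation}

Since $e_A\ll W_{S,R}$, there is $L$ such that
\begin{equation}\label{small}
e_A\le2\eps(1+\delta_S)^{-q-1/2}
\end{equation}
wherever $\delta_S\ge L$. Call $z\in S$ \emph{$(\zeta,R)$-flat} if there is a $k$-dimensional subspace $V\subset T_z\M$ with
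$$|\delta_S(\exp_z(v/R))-\operatorname{dist}(v,V)|\le\zeta\qquad(|v|\le1/\zeta).$$
We claim that, for some $\zeta>0$ and all large $R$, \eqref{small} holds on $B(z,L/R)$ for every $(\zeta,R)$-flat point $z$.

If not, take counterexamples with $\zeta\to0$ and $R\to\infty$, and identify $(T_z\M,V)$ with $(\R^k\times\R^q,\R^k)$. In the coordinates $v$, the function $\delta_S$ tends locally uniformly to $\operatorname{dist}(\cdot,\R^k)$. So $\ind_A$ is eventually constant on each compact connected subset of $\R^d\setminus\R^k$. This open set has two components if $q=1$ and one otherwise. Along a subsequence, $\delta_A$ therefore tends locally uniformly to $\operatorname{dist}(\cdot,\R^k\times\Omega)$ for a model $\Omega$. By \eqref{K1} and \eqref{K2}, $a(\delta_A)-P^0_A$ tends locally uniformly to the left side of \eqref{model}. This contradicts the failure of \eqref{small} and proves the claim.

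Let $N_R$ be the set of points of $S$ that are not $(\zeta,R)$-flat. We have shown that
$$e_A\le2\eps(1+\delta_S)^{-q-1/2}+O_{\eps,L}(W_{N_R,R})$$
everywhere. By Lemma \ref{flat}, $\vol(N_R^{(1/R)})=o(R^{-q})$. Now \eqref{star}, \eqref{mink} and \eqref{doubling} give \eqref{defect}.
\end{proof}

\begin{remark}
Parts (1) and (2) yield coefficient bounds of the kind in \cite[Theorem 3.3]{EK}. Suppose that the tubes around $\partial A$ and $\partial B$ have volume at most $C_0r^q$, for any real $q>0$. Let $\varphi_j$ be a normalized eigenfunction with $1\le\lambda_j<T$. It is orthogonal to $P^\pm_{A,\sqrt{\lambda_j}}$, so the coefficients of $P^\pm_{A,\sqrt T}$ satisfy
$$c^\pm_{j,A}\ll C_0\lambda_j^{-q/2}\|\varphi_j\|_\infty,\qquad c^\pm_{j,A}-c^\pm_{j,B}\ll C_0\,h\,T^{(1-q)/2}\|\varphi_j\|_\infty,$$
with $h\le T^{-1/2}$ as in (2).
\end{remark}

\subsection{The extremal constant}

\begin{proof}[Proof of Theorem \ref{A}]
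By Proposition \ref{construction} and \eqref{doubling}, only the lower bounds remain. Let $P^-\le\ind_A\le P^+$ with $P^\pm\in\Pi_R$. Put $P=P^+-P^-$ and $S=\partial A$. Then $P\ge0$, and $P\ge1$ on $S$ by continuity. Define $m(z)=R^d\int P\,W_{\{z\},R}$. If a multiplier $\Phi$ equals $1$ on $[-1,1]$, then $P=\Phi_RP$. So \eqref{K1} gives
\begin{equation}\label{growth}
P(x)+R^{-1}|\nabla P(x)|\ll_\M m(z)(1+Rd_g(x,z))^{d+1}.
\end{equation}
In particular $m\gg1$ on $S^{(1/R)}$. Hence $\vol(S^{(1/R)})\ll\int m\ll\int P$, which proves (1).

For (2), take a sequence of such $P$ with $R\to\infty$ and $R^q\int P\to\Lambda<\infty$. Let $E\subset\Sigma$ be a piece of $S$, and let $k=d-q$. It suffices to show that $\Lambda\ge c_q\HH^k(E)$.

For $z\in E$, split $v\in T_z\M$ into its components $v'$ tangent and $v''$ normal to $\Sigma$. Put
$$Z_L(z)=\exp_z\big(R^{-1}\{|v'|\le1,\ |v''|\le L\}\big),\qquad I_L(z)=\frac{R^d}{\omega_k}\int_{Z_L(z)}P.$$
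Fix $L$. Since $E$ is compact and $\Sigma$ is $C^1$, the set $\{z\in E:y\in Z_L(z)\}$ lies in a graph of slope $o(1)$ over a $k$-ball of radius $(1+o(1))/R$, uniformly in $y$. Also $\HH^k(E\cap B(y,r))\ll_Er^k$. For $\eps>0$, Fubini's theorem therefore gives
\begin{equation}\label{fubini}
\limsup_{R\to\infty}\int_E(I_L+\eps m)\,d\HH^k\le(1+O_E(\eps))\Lambda.
\end{equation}

The function $\lambda_L=\liminf_R(I_L+\eps m)$ increases with $L$. We claim that $\sup_L\lambda_L(z)\ge c_q$ at each density point $z$ of $E$ in $\Sigma$. Otherwise there are $c<c_q$ and a subsequence along which $L\to\infty$ and $I_L(z)+\eps m(z)\le c$. By \eqref{growth}, along a further subsequence $P(\exp_z(v/R))$ converges locally uniformly to a function $f\ge0$ of polynomial growth. It satisfies
$$f\ge1\ \text{ on }T_z\Sigma,\qquad\int_{|v'|\le1}f\le c\,\omega_k.$$
By \eqref{K1}, \eqref{K2} and \eqref{growth}, $f=\check\Phi*f$ for every multiplier equal to $1$ on $[-1,1]$. So $f$ has spectrum in the closed unit ball. By the Paley--Wiener--Schwartz theorem, so has each function $v''\mapsto f(v'+v'')$. By Siegel's theorem, each of these has integral at least $c_q$. This contradicts $c<c_q$.

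Fatou's lemma, monotone convergence and \eqref{fubini} now give $c_q\HH^k(E)\le(1+O_E(\eps))\Lambda$. Let $\eps\to0$.
\end{proof}

\section{$L$-functions and character sums}\label{sums}

From now on $G$ is any compact Lie group and $\Gamma$ is any finite group. We are given conjugacy classes $y_\pp,c_\pp$ in them, indexed by the primes $\pp\notin S_0$ of $K$. Fix $\phi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. For irreducible representations $\sigma$ of $G$ and $\rho$ of $\Gamma$, let $\delta_{\sigma,\rho}$ be $1$ if both are trivial and $0$ otherwise.

\begin{hypothesis}\label{H}
There are $\kappa\ge1$ and $Q\ge3$ such that, for all $\sigma,\rho$, all $t\in\R$ and all $x\ge2$,
\begin{multline*}
\bigg|\sum_\pp\chi_\sigma(y_\pp)\chi_\rho(c_\pp)N\pp^{it}\phi\Big(\log\frac{N\pp}x\Big)-\delta_{\sigma,\rho}\int_2^\infty\phi\Big(\log\frac sx\Big)\frac{s^{it}\,ds}{\log s}\bigg|\\
\le\kappa\,d_\sigma d_\rho\frac{\sqrt x}{\log x}\log\big(Qx(1+|t|+\|\sigma\|)\big).
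\end{multline*}
\end{hypothesis}

\begin{proposition}\label{grh}
Let $\kappa_0\ge n_K$ and $Q\ge3\cdot2^{|S_0|}$. Suppose that each product $\prod_\pp\det(1-\sigma(y_\pp)\otimes\rho(c_\pp)N\pp^{-s})^{-1}$, completed by Euler factors of degree at most $d_\sigma d_\rho$ at $S_0$, is an $L$-function $L(s)$ with the following properties.
\begin{enumerate}
\item Its local roots have modulus at most $1$, and its gamma shifts are nonnegative. Its completion has order one, satisfies the usual functional equation, and has all its zeros on $\Re s=1/2$. The only poles of the completion are at $0$ and $1$, of order $\delta_{\sigma,\rho}$.
\item The logarithm of its analytic conductor at height $t$ is at most
$$\mathcal L(t):=\kappa_0d_\sigma d_\rho\log\big(Q(1+|t|+\|\sigma\|)\big).$$
\end{enumerate}
Then Hypothesis \ref{H} holds with $\kappa\ll\kappa_0$.
\end{proposition}

\begin{proof}
For $x\le e^5$ the estimate is trivial. Otherwise, the Mellin transform of $f(s)=\phi(\log(s/x))s^{it}/\log s$ satisfies
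$$\widetilde f(\beta+i\gamma)\ll\frac{x^\beta}{(1+|\gamma+t|)^2\log x}\qquad(|\beta|\le2).$$
Move the integral of $-(L'/L)\widetilde f$ from $\Re s=2$ to $\Re s=-1/4$. The number of nontrivial zeros with ordinate in $[\gamma,\gamma+1]$, the order of $L$ at $0$, and $(L'/L)(-\frac14+i\gamma)$ are all $O(\mathcal L(\gamma))$; see \cite[Chapter 5]{IK} or the proof of \cite[Proposition F.2]{EK}. Thus the sum over prime powers equals $\delta_{\sigma,\rho}\widetilde f(1)+O(\mathcal L(t)\sqrt x/\log x)$. Proper prime powers contribute $O(n_Kd_\sigma d_\rho\sqrt x/\log x)$. The primes of $S_0$ contribute $O(d_\sigma d_\rho\log Q)$.
\end{proof}

For the motives of \cite{EK}, property (1) is provided by Hypothesis 5.1 there and the proof of Proposition 4.10. Property (2), with $\kappa_0\ll_Gn_K$ and $Q=S_{L/K}(M)$, follows from \cite[Lemmas 4.9 and F.1]{EK} and the bound $q_\rho\le d_L^{2d_\rho/|\Gamma|}$. Here $q_\rho$ is the Artin conductor and $d_L$ is the absolute discriminant. This last bound holds because a nontrivial ramification group fixes at most half of the regular representation. The proposition does not require $G$ to be connected, so Theorem \ref{B} also provides the estimates sought in \cite[Question 4.13]{EK}.

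Fix $x\ge2$ and put $u_\pp=\log(N\pp/x)$. Let $F(u,g)$ be supported in $|u|\le1$ and central in $g$. Define the positive functionals
\begin{gather*}
\nu_1(F)=\frac{|\Gamma|}{|C|}\frac{\log x}x\sum_{c_\pp\in C}F(u_\pp,y_\pp),\qquad\nu_2(F)=\frac{\log x}x\sum_\pp\int_GF(u_\pp,g)\,d\mu,\\
\nu_0(F)=\frac{\log x}x\int_2^\infty\!\int_GF\Big(\log\frac sx,g\Big)d\mu\,\frac{ds}{\log s}.
\end{gather*}
The last has bounded density with respect to $du\,d\mu$, and $L^2$-norms refer to that measure. Put $\ell(t)=1+\log(1+|t|)/\log x$.

\begin{lemma}\label{L2}
Assume Hypothesis \ref{H}. Let $1\le R\le6x$ and $1\le1/\tau\le6x$. Let $F=\sum_{\|\sigma\|<R}f_\sigma(u)\chi_\sigma(g)$, with $f_\sigma$ Lipschitz and supported in $[-1,1]$. Then, for $i=1,2$ and $t\in\R$,
$$(\nu_i-\nu_0)(e^{itu}F)\ll_G\ell(t)\Big(\frac{R^D}{\tau X}\Big)^{1/2}\big(\|F\|_2+\tau\|\partial_uF\|_2\big).$$
\end{lemma}

\begin{proof}
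Write $\ind_C=\sum_\rho a_\rho\chi_\rho$. The trivial coefficient is $|C|/|\Gamma|$, and $\sum|a_\rho|d_\rho\le|C|^{1/2}$ by Cauchy--Schwarz. Insert $f_\sigma(u)=\frac1{2\pi}\phi(u)\int\widehat f_\sigma(s)e^{isu}ds$ and apply Hypothesis \ref{H}. Since
$$\log\big(Qx(1+|t+s|+R)\big)\ll\log(Qx)\,\ell(t)\,(1+\tau|s|)^{1/4},$$
we obtain
$$(\nu_1-\nu_0)(e^{itu}F)\ll\ell(t)X^{-1/2}\sum_{\|\sigma\|<R}d_\sigma\int|\widehat f_\sigma(s)|(1+\tau|s|)^{1/4}ds.$$
The same bound holds for $\nu_2$, where only the trivial pair $(\sigma,\rho)$ occurs. By Cauchy--Schwarz, the sum is at most
$$\Big(\sum_{\|\sigma\|<R}d_\sigma^2\int(1+\tau|s|)^{-3/2}ds\Big)^{1/2}\Big(\sum_\sigma\int|\widehat f_\sigma(s)|^2(1+\tau|s|)^2ds\Big)^{1/2}.$$
Apply \eqref{weyl} and Plancherel's theorem.
\end{proof}

\section{Equidistribution theorems}\label{equid}

\subsection{Effective Chebotarev--Sato--Tate for families}
In this subsection we assume Hypothesis \ref{H}, and implied constants depend on $G$ and $q$. A \emph{window} is a Lipschitz function $0\le w\le1$ with $|w'|\le3/h$, supported in an interval $I\subset[-1,1]$ of length $h\in[1/(6x),1]$. Put
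$$\E(w,\A)=\frac{\log x}x\bigg|\sum_\pp w(u_\pp)\Big(\frac{|\Gamma|}{|C|}\ind_C(c_\pp)\ind_{A_\pp}(y_\pp)-\mu(A_\pp)\Big)\bigg|.$$
Lemma \ref{L2} with $R=1$ and $\tau=h$ gives the trivial bound
\begin{equation}\label{trivial}
\E(w,\A)\le\nu_1(w)+\nu_2(w)\ll h+X^{-1/2}.
\end{equation}

List the primes with $u_\pp\in I$ in order. Write $u_1\le u_2\le\cdots$ and $A_1,A_2,\dots$ for their positions and sets. Put $J_i=[u_i,u_{i+1}]$, with the first interval extended to $-\infty$ and the last to $+\infty$.

Consider scales $r_k,\tau_k\ge1/(6x)$, for $0\le k\le n$, such that
$$r_0=1,\qquad\tau_0\le h,\qquad r_k/2\le r_{k+1}\le r_k,\qquad\tau_k/2\le\tau_{k+1}\le\tau_k.$$
Call the index $i$ \emph{$k$-active} at $u$ if $J_i$ meets $[u-2\tau_k,u+2\tau_k]$. Taking unions over these indices, put
$$O_k(u)=\overline{\textstyle\bigcup A_i}\cap\overline{\textstyle\bigcup A_i^c},\qquad z_k=\int_I\mu\big(O_k(u)^{(r_k)}\big)\,du.$$

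\begin{lemma}\label{chain}
For every family $\A$ of conjugacy-invariant Borel sets,
$$\E(w,\A)\ll z_n+X^{-1/2}\bigg(\Big(\frac h{\tau_0}\Big)^{1/2}+\sum_{k<n}\Big(\frac{z_k}{\tau_kr_k^D}\Big)^{1/2}\bigg).$$
\end{lemma}

\begin{proof}
For $j\in\Z$, let $U^+_{k,j}$ be the union, and $U^-_{k,j}$ the intersection, of the $A_i$ with $\operatorname{dist}(j\tau_k,J_i)\le\tau_k$. Apply Proposition \ref{construction} on $G$, with any fixed choice of its parameters. By equivariance, invariant sets give class functions. Define
$$F^\pm_k(u,g)=\sum_j\big(1-|u/\tau_k-j|\big)_+\,P^\pm_{U^\pm_{k,j},\,1/r_k}(g).$$
Since $u_i\in J_i$, we have $F^-_k(u_i,\cdot)\le\ind_{A_i}\le F^+_k(u_i,\cdot)$. Hence
\begin{equation}\label{bracket}
\E(w,\A)\le\nu_0\big(w(F_n^+-F_n^-)\big)+\sum_{i=1,2}\sum_\pm|(\nu_i-\nu_0)(wF_n^\pm)|.
\end{equation}

Fix $u$. Each set $U$ occurring in $F^\pm_k(u,\cdot)$ or $F^\pm_{k+1}(u,\cdot)$ lies between the intersection and the union of the $k$-active sets. So $\partial U\subset O_k(u)$, and all these sets $U$ agree off $O_k(u)$. By Proposition \ref{construction}(1), any two of the corresponding polynomials differ by $O(W_{O_k(u),1/r_k})$. Therefore
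$$|F_k^+-F_k^-|+|F^\pm_{k+1}-F^\pm_k|+\tau_k|\partial_uF^\pm_k|+\tau_k|\partial_uF^\pm_{k+1}|\ll W_{O_k(u),1/r_k},$$
where the terms involving $F^\pm_{k+1}$ are omitted for $k=n$. By \eqref{doubling}, the right side and its square have integral $O(z_k)$ over $I\times G$.

This bounds the first term of \eqref{bracket} by $O(z_n)$. For the others, write $F_n^\pm=F_0^\pm+\sum_{k<n}(F^\pm_{k+1}-F^\pm_k)$. Apply Lemma \ref{L2} to $w(F^\pm_{k+1}-F^\pm_k)$ with $(R,\tau)=(1/r_{k+1},\tau_k)$. Apply it to $wF_0^\pm$ with $(R,\tau)=(1,\tau_0)$, using $|F_0^\pm|+\tau_0|\partial_uF_0^\pm|\ll1$.
\end{proof}

\begin{lemma}\label{window}
Suppose that $\A$ satisfies Definition \ref{family}(1), and that $\sum_id_*(A_i,A_{i+1})\le V$. Put $Y=h^2X$. If $q<D$, then
$$\E(w,\A)\ll X^{-1/2}+C_\A h\big(Y^{-\theta_1}+(V/Y)^{\theta_2}\big).$$
If $q=D$, the same holds with an additional factor $\log(2+X)$.
\end{lemma}

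\begin{proof}
By \eqref{trivial}, we may assume that $Y\ge1+V$. Take
$$r_k=2^{-k},\qquad\tau_k=\frac h{1+V/r_k},$$
and let $n$ be maximal with $r_n^{-D-q}(1+V/r_n)\le Y$. Then $1/r_n$ and $1/\tau_n$ are at most $X\le x$. By maximality,
$$r_n^q\ll Y^{-\theta_1}+(V/Y)^{\theta_2}.$$
Suppose for the moment that
\begin{equation}\label{zk}
z_k\ll C_\A hr_k^q.
\end{equation}
Then Lemma \ref{chain} gives
$$\E(w,\A)\ll C_\A hr_n^q+C_\A X^{-1/2}\sum_{k\le n}\big(r_k^{q-D}(1+V/r_k)\big)^{1/2}.$$
The last term of the sum is at most $Y^{1/2}r_n^q$. For $q<D$ the terms grow geometrically, so $\E(w,\A)\ll C_\A hr_n^q$, as required. For $q=D$ we lose a factor $n+1\ll\log(2+X)$.

To study $z_k$, let $v(u)$ be the sum of $d_*(A_i,A_{i+1})$ over the $i$ with $|u_{i+1}-u|\le2\tau_k$. It bounds the total variation of the sets that are $k$-active at $u$. Moreover,
\begin{equation}\label{vint}
\int v(u)\,du\le4\tau_kV\le4hr_k.
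\end{equation}

\emph{The case $q\le1$.} Fix an active index $i$. A point of $O_k(u)^{(r_k)}$ is within $\bar d$-distance $r_k+v(u)$ of both $A_i$ and $A_i^c$. By \eqref{bdry},
$$\mu\big(O_k(u)^{(r_k)}\big)\le C_\A(r_k+v(u))^q\le C_\A r_k^q\big(1+v(u)/r_k\big).$$
The first inequality is trivial if $r_k+v(u)\ge1$. With \eqref{vint} this proves \eqref{zk}.

\emph{The case $q>1$.} We first treat the family $\partial\A=(\partial A_i)$. Split the active indices into at most $1+v(u)/r_k$ runs, each of variation less than $r_k$. The $r_k$-tubes around the boundaries in one run lie in the $2r_k$-tube around the first of them, provided that $2r_k<1$. So $O_k(u)^{(r_k)}$ has measure $O(C_\A r_k^q(1+v(u)/r_k))$, a bound which is trivial for $2r_k\ge1$. Thus \eqref{zk}, and with it the lemma, holds for $\partial\A$.

As $r\to0$, the function $(1-d_g(\cdot,A_i)/r)_+$ tends to $\ind_{\overline{A_i}}$ in $L^1$. Its gradient has $L^1$-norm at most $C_\A r^{q-1}$, which tends to $0$. So $\ind_{\overline{A_i}}$ is almost everywhere constant on each component of $G$. As $\partial A_i$ is null, $A_i$ agrees off $\partial A_i$ with a union $B_i$ of components. With $\mathcal B=(B_i)$, it follows that
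$$\E(w,\A)\le\E(w,\partial\A)+\E(w,\mathcal B).$$

Suppose that $B_i\ne B_{i+1}$ and $\delta=d_*(A_i,A_{i+1})<1$. Then a whole component lies within distance $\delta$ of $\partial A_i$ or of $\partial A_{i+1}$, so $\delta\gg1/C_\A$. Hence the number $N$ of such changes is $O(C_\A V)$.

Put $Y'=Y/(1+N)$. If $Y'<1$, we use \eqref{trivial}. Otherwise apply Lemma \ref{chain} to $\mathcal B$ with $r_k=1$, $\tau_k=2^{-k}h/(1+N)$, and $n$ maximal with $4^n\le Y'$. The set $O_k(u)$ is empty unless a change occurs within $2\tau_k$ of $u$. So $z_k\le4N\tau_k$, and
$$\E(w,\mathcal B)\ll h2^{-n}+X^{-1/2}(1+N)^{1/2}(n+1)\ll hY'^{-1/2}\log(2Y').$$
This is admissible, because $N\le Y$ and $\theta_2<\theta_1\le1/2$, with $\theta_1<1/2$ when $q<D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $i_0\ge0$ be minimal with $2^{-i_0}\le X^{-1/2}$, and put $h_0=2^{-i_0}/3$. Consider the piecewise linear hat functions with nodes
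$$\dots,\ -\tfrac43,\ -1,\ -\tfrac23,\ -\tfrac13,\ -\tfrac16,\ -\tfrac1{12},\ \dots,\ -h_0,\ 0,\ h_0.$$
The hats at the nonpositive nodes sum to $1$ on $(-\infty,0]$. Each has support of length at most $2/3<\log2$, so Definition \ref{family}(2) applies to it. We measure their contributions to $\Delta_{\A,C}(x)$ in units of $\frac{|C|}{|\Gamma|}\frac x{\log x}$.

The hat at $0$, restricted to $u\le0$, contributes $O(X^{-1/2})$ by positivity and \eqref{trivial}.

For the hats at $-1/3,\dots,-h_0$, use Lemma \ref{window} with $V=K_\A x^{-\alpha}$. Their lengths $h$ decrease geometrically. So $\sum h^{1-2\theta}\ll_\theta1$ for $\theta<1/2$, and for $q<D$ their total contribution is
$$\ll X^{-1/2}\log(2X)+C_\A\big(X^{-\theta_1}+(K_\A x^{-\alpha}/X)^{\theta_2}\big).$$
For $q=D$, the lemma and the sum over $h$ each cost a factor $\log(2X)$.

For the hat at $-j/3$ with $j\ge2$, use Lemma \ref{window} at $y=xe^{-(j-1)/3}$ in place of $x$. Only $y\ge2$ matters. We have $X(y)\ge(y/x)X$ and $\log x/\log y\ll j$. So the contribution is
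$$\ll j\,\frac yx\,C_\A\bigg(\Big(\frac xy\Big)^{1/2}X^{-\theta_1}+\Big(\frac xy\Big)^{(1+\alpha)\theta_2}\Big(\frac{K_\A}{x^\alpha X}\Big)^{\theta_2}\bigg),$$
times $\log(2X)$ if $q=D$. Since $(1+\alpha)\theta_2\le2\theta_2<1$, the sum over $j$ converges.
\end{proof}

\subsection{Sharpness of the error term}
Let $G$ be connected, with $m$ positive roots, so that $D=d+2m$. We will perturb Haar measure by the product of a function on $G$ and a function of $\log p$. The next two lemmas construct these factors.

\begin{lemma}\label{space}
Let $0<q\le1$, $q<D$, and let $R$ be large. There is a real class function $H$ with
\begin{equation}\label{flatH}
|H|\le1,\qquad\int H\,d\mu=0,\qquad\int H\chi_\sigma\,d\mu\ll d_\sigma R^{-(D+q)/2}\quad\text{for all }\sigma,
\end{equation}
and there are invariant sets $A^\pm$ with
$$\mu((\partial A^\pm)^{(r)})\ll r^q,\qquad d_*(A^+,A^-)\ll1/R,\qquad\pm\int_{A^\pm}H\,d\mu\gg R^{-q}.$$
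If $q=1$ and $A$ is a given curved set, there is also an $H$ satisfying \eqref{flatH} with $|\int_AH\,d\mu|\gg1/R$.
\end{lemma}

\begin{proof}
Let $\mathcal U\subset\mathfrak t$ be a small ball about a generic point $\theta_0$. The Weyl translates of $\exp\mathcal U$ are disjoint. The function $\mathsf D(\theta)=\prod_{\beta>0}|2\sin(\langle\beta,\theta\rangle/2)|$ is bounded below on $\mathcal U$. Let $\mathcal D=\prod_{\beta>0}\partial_\beta$ be the product of the derivatives along the positive roots.

Suppose that $f_0\in C_c^\infty(\mathcal U)$ is real and satisfies
\begin{equation}\label{f0}
f:=R^{-m}\mathcal Df_0\ll1,\qquad\widehat{f_0}\ll R^{-(d+q)/2}.
\end{equation}
Define a class function by $H(\exp\theta)=f(\theta)/\mathsf D(\theta)$ for $\theta\in\mathcal U$, and $H=0$ on all other classes. Let $\sigma$ have highest weight $\lambda$, and let $\varrho$ be the half-sum of the positive roots. Weyl's integration, character and dimension formulas give
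$$\Big|\int H\chi_\sigma\,d\mu\Big|\ll\sum_w|\widehat f(w(\lambda+\varrho))|\ll R^{-m-(d+q)/2}\prod_{\beta>0}\langle\beta,\lambda+\varrho\rangle\ll d_\sigma R^{-(D+q)/2}.$$
Also $\int_AH\,d\mu$ is a fixed positive multiple of $\int_{\mathcal U}\ind_A(\exp\theta)f\mathsf D\,d\theta$. The mean of $H$ is $O(R^{-(D+q)/2})=o(R^{-q})$. So subtracting it and rescaling gives \eqref{flatH} without affecting the lower bounds. It remains to choose $f_0$.

\emph{The sets $A^\pm$.} If $q=d$, let $Z=\{\theta_0\}$. Otherwise put $b=2^{-d/(d-q)}<1/2$, let $l$ be maximal with $b^l\ge1/R$, and for a small constant $c$ put
$$Z=\theta_0+c\Big\{\sum_{i=1}^l\eta_ib^i:\eta_i\in\{0,1\}\Big\}^d.$$
Then $|Z|\asymp R^{d-q}$, and the points of $Z$ are $\gg1/R$ apart. For $1/R\le r\le1$, the set $Z$ is covered by $O(r^{q-d})$ balls of radius $r$.

The Rudin--Shapiro recursion $P_i=P_{i-1}+\zeta_iP'_{i-1}$, $P_i'=P_{i-1}-\zeta_iP'_{i-1}$, with $P_0=P_0'=1$, produces multilinear polynomials with coefficients $\pm1$. They satisfy $|P_l|^2+|P'_l|^2=2^{l+1}$ when all $|\zeta_i|=1$. Using $P_l$ in each coordinate, we get signs $\epsilon_z$ with $\sum_{z\in Z}\epsilon_ze^{i\xi\cdot z}\ll|Z|^{1/2}$ for all $\xi$.

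Take a nonzero real $\psi\in C_c^\infty(\mathfrak t)$ with integral $0$ and small support, and put
$$f_0(\theta)=\sum_{z\in Z}\epsilon_z\psi(R(\theta-z)).$$
The summands have disjoint supports, and \eqref{f0} holds. Choose open balls $B^\pm$ on which $\pm\mathcal D\psi\gg1$. Let $A^\pm$ be the union of the classes meeting $\exp(z+R^{-1}B^{\pm\epsilon_z})$ for some $z\in Z$. Then $\pm\int_{A^\pm}H\,d\mu\gg|Z|R^{-d}\gg R^{-q}$ and $d_*(A^+,A^-)\ll1/R$.

For $r\le1/R$, the $r$-tube around $\partial A^\pm$ has measure $O(|Z|R^{1-d}r)=O(R^{1-q}r)$. This is $O(r^q)$ since $q\le1$. For $r\ge1/R$, the covering of $Z$ gives the same bound. These bounds also hold on the maximal torus, as required in \cite{EK}.

\emph{Curved sets.} Let $\Sigma$ be the boundary near $\theta_0$, with outer normal $\mathbf n$ at $\theta_0$. The Gauss map is a local diffeomorphism. So, after moving $\theta_0$ slightly, $\langle\beta,\mathbf n\rangle\ne0$ for all roots $\beta$. Take
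$$\psi(v)=\psi_0^{(d)}(\langle v,\mathbf n\rangle)\,\psi_1(v_\perp),$$
where $\psi_0,\psi_1$ are real, smooth and compactly supported, $\int\psi_1=1$, and $\psi_0^{(m+d-1)}(0)\ne0$. For a smooth cutoff $\chi\ge0$ at $\theta_0$ with small support, put
$$f_0(\theta)=R^{d-1}\int_\Sigma\psi(R(\theta-z))\chi(z)\,d\HH^{d-1}(z).$$
By curvature, the Fourier transform of the measure $\chi\,\HH^{d-1}|_\Sigma$ is $O(|\xi|^{-(d-1)/2})$ \cite[Chapter VIII, \S3]{St}. Also $\widehat\psi(\xi/R)\ll\min(1,|\xi/R|^d)\le|\xi/R|^{(d-1)/2}$. So \eqref{f0} holds with $q=1$.

As $R\to\infty$,
$$R\int_{\mathcal U}\ind_A(\exp\theta)f\mathsf D\,d\theta\longrightarrow\int_\Sigma\chi(z)\mathsf D(z)\Big(\int_{\langle v,\mathbf n(z)\rangle<0}\mathcal D\psi(v)\,dv\Big)d\HH^{d-1}(z),$$
where $\mathbf n(z)$ is the outer normal. At $z=\theta_0$ the inner integral is $\psi_0^{(m+d-1)}(0)\prod_{\beta>0}\langle\beta,\mathbf n\rangle\ne0$. So the limit is nonzero if $\chi$ has small enough support.
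\end{proof}

The next proof uses the Gaussian volume argument of vector balancing, see \cite{Gi}.

\begin{lemma}\label{time}
Assume the Riemann hypothesis and take $K=\Q$. Fix $\delta>0$, let $x$ be large, and let $1\le J\le x^{1-\delta}$ be an integer. Divide $[-1/2,0]$ into $J$ equal intervals. There is a real function $f$ supported in $[-1/2,0]$, of constant sign on each interval, such that $|f|\le1$, $\nu_2(|f|)\gg1$, and
$$\nu_2\big(e^{itu}\phi(u+c)f(u)\big)\ll J^{-1/2}\ell(t)\qquad(t,c\in\R).$$
\end{lemma}

\begin{proof}
By Proposition \ref{grh} for $\zeta(s)$, Lemma \ref{L2} holds for $\nu_2$ with $X\asymp x/\log^2x$. Let $\psi_j$ be the tent of height $1$ on the $j$-th interval. For $f=\sum b_j\psi_j$ with $b\in\mathbb C^J$, we have $\|f\|_2+J^{-1}\|f'\|_2\ll J^{-1/2}|b|$. Apply Lemma \ref{L2} with $R=1$ and $\tau=1/J$, and integrate by parts in $\nu_0$. By duality in $b$,
$$s(t):=\Big(\sum_j|\nu_2(e^{itu}\psi_j)|^2\Big)^{1/2}\ll\frac{J^{-1/2}}{1+|t|/J}+X^{-1/2}\ell(t).$$
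Also $s(t)\le s(0)\ll J^{-1/2}$. Therefore
$$\lambda(t):=\frac{J^{-1/2}\ell(t)}{s(t)}\gg\max\big\{\ell(t),\ \min(1+|t|/J,\ x^{\delta/3})\big\}.$$
Use the second entry of the maximum for $|t|\le\exp(\log^3x)$ and the first for larger $|t|$. This gives $\sum_{t\in\Z}e^{-\lambda(t)^2/2}\ll J$.

Let $b$ be a standard Gaussian vector in $\R^J$. Consider the events $|b_j|\le1$. Consider also, for $t\in\Z$, the events that the real part, and that the imaginary part, of $\nu_2(e^{itu}f)$ has modulus at most $J^{-1/2}\ell(t)$. Each of the latter has probability at least $1-e^{-\lambda(t)^2/2}$, and $\lambda(t)\gg1$. \v Sid\'ak's inequality \cite{Sid} states that the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. So all the events hold together with probability at least $e^{-O(J)}$.

On the other hand, $\sum|b_j|\le\gamma J$ has probability at most $(2\gamma J)^J/J!\le(2e\gamma)^J$. For a small constant $\gamma$, we can thus choose $b$ in all the events with $\sum|b_j|>\gamma J$. Then Lemma \ref{L2} gives
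$$\nu_2(|f|)=\nu_0(|f|)+O\big((J/X)^{1/2}\big)\gg1.$$
Finally, for real $t$ and $c$, expand $e^{itu}\phi(u+c)\phi(u)$ in a Fourier series on $(-\pi,\pi)$. Its $j$-th coefficient is $O((1+|t-j|)^{-2})$, so the bounds at integer frequencies imply the stated one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We begin with (1). Take $x_1$ large and $x_{n+1}=x_n^2$. For $x=x_n$, define $R$ and $J$ by
$$R^{D+q}(1+x^{-\alpha}R)=x/\log^2x,\qquad J=\max(1,\lfloor x^{-\alpha}R\rfloor).$$
Then $R^{D+q}J\asymp x/\log^2x$. Since $\alpha>-1$, the number $R$ exceeds a fixed positive power of $x$. So $J\le x^{1-\delta}$ for some $\delta>0$. Let $H_n$, $A^\pm$ and $f_n$ be given by Lemmas \ref{space} and \ref{time}. Choose the $y_p$ independently, with laws
$$\Big(1+\sum_nf_n\big(\log(p/x_n)\big)H_n\Big)\mu.$$
At most one term of the sum is nonzero, so these are probability measures.

We verify Hypothesis \ref{H}. For trivial $\sigma$ it follows from the Riemann hypothesis. Let $\sigma$ be nontrivial. The expectation of the sum in Hypothesis \ref{H} vanishes unless $x\asymp x_n$ for some $n$. In that case it is
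$$\ll d_\sigma R^{-(D+q)/2}J^{-1/2}\ell(t)\frac x{\log x}\ll d_\sigma\sqrt x\,\ell(t),$$
which is admissible. By Hoeffding's inequality, \eqref{weyl} and a union bound, with probability above $1/2$ we have
$$\sum_{p\le y}p^{it}\big(\chi_\sigma(y_p)-\mathbb E\chi_\sigma(y_p)\big)\ll d_\sigma\Big(\pi(y)\log\big(y(1+|t|+\|\sigma\|)\big)\Big)^{1/2}$$
for all $\sigma$, all integers $y\ge2$ and all $t\in y^{-1}\Z$. The $t$-derivative of the left side is $O(d_\sigma y)$, so the bound extends to all real $t$. Partial summation now gives Hypothesis \ref{H}.

Define $\A_n$ by taking $A_p=A^\pm$ according to the sign of $f_n$ on the interval containing $\log(p/x_n)$. Extend it as a constant on either side of $[-1/2,0]$. The family changes at most $J-1$ times, always at primes $p\asymp x_n$, and each change has size $O(1/R)$. So $C_{\A_n}$ and $K_{\A_n}$ are bounded. If $\alpha\ge1/(D+q)$, then $J=1$ and the family is constant.

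The expectation of $\Delta_{\A_n,C}(x_n)$ is
$$\sum_pf_n\big(\log(p/x_n)\big)\int_{A_p}H_n\,d\mu+O(x_n^{1/2}),$$
and the sum is $\gg R^{-q}x_n/\log x_n$. By Hoeffding's inequality, with probability above $1/2$ the deviation from the expectation is at most $x_n^{1/2}$ for every $n$. By the definition of $R$,
$$R^{-q}\gg X(x_n)^{-\theta_1}+\big(x_n^\alpha X(x_n)\big)^{-\theta_2}.$$
As $\theta_1<1/2$, any outcome lying in both events proves (1).

For (2), take $J=1$ and $R^{D+1}=x_n/\log^2x_n$. Use the last assertion of Lemma \ref{space}, and choose the sign of $H_n$ so that $f_n\int_AH_n\,d\mu\ge0$. The rest of the argument is unchanged.
\end{proof}

\begin{remark}
Summing over the hats in the proof of Theorem \ref{B} shows that Hypothesis \ref{H} implies Murty's unsmoothed character sum estimate. That estimate is the input of \cite{BFK}, of \cite{Am}, and of \cite[Theorems 5.3 and 5.11]{EK}. The proof of Proposition \ref{grh} allows the factor $x$ to be dropped from the last logarithm in Hypothesis \ref{H}. This matters only for $|t|+\|\sigma\|=x^{o(1)}$. We do not claim this refinement, or any functional equation, for the random classes above.
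\end{remark}

\section{Arithmetic applications}\label{appl}

\begin{corollary}
Let $E/\Q$ be an elliptic curve without complex multiplication, with Frobenius angles $\theta_p\in[0,\pi]$ and Sato--Tate measure $\mu_{\mathrm{ST}}$. Assume the Riemann hypothesis for $L(s,\operatorname{Sym}^nE)$ for all $n\ge0$.
\begin{enumerate}
\item Uniformly over intervals $I\subset[0,\pi]$,
$$\#\{p\le x:\theta_p\in I\}=\mu_{\mathrm{ST}}(I)\pi(x)+O_E\big(x^{3/4}(\log x)^{-1/2}\big).$$
\item Let $0\le\gamma<1$. Let $I_p\subset(0,\pi)$ be closed intervals whose endpoints have total variation $O(x^\gamma)$ over $x/2<p\le x$. Then
$$\#\{p\le x:\theta_p\in I_p\}=\sum_{p\le x}\mu_{\mathrm{ST}}(I_p)+O\big(x^{(4+\gamma)/5}(\log x)^{-3/5}\big).$$
\end{enumerate}
\end{corollary}

\begin{proof}
These $L$-functions are automorphic \cite{NT}, and the conductor bounds needed in Proposition \ref{grh} are in \cite[\S2]{BFK}. Apply Theorem \ref{B} with $D=3$ and $q=1$, taking $K_\A=0$ in (1) and $\alpha=-\gamma$ in (2).
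\end{proof}

For $\gamma=0$, which includes monotone endpoints, \cite[Theorem 5.11]{EK} gives $x^{5/6}$ up to logarithms. For $\gamma>0$ it does not apply.

The wider range of $\alpha$ also settles a case left open in \cite[Remark 6.9(2)]{EK}. There $G=\mathrm{SU}(2)^n$, and $(Z_t)$ is a subanalytic family of nonempty invariant compact sets of codimension at least $q\ge1$, with $d_H(Z_t,Z_{t'})\ll|t-t'|^b$ for some $0<b\le1$. Given $a>0$, one seeks primes with $c_\pp\in C$ and $y_\pp\notin Z_{N\pp^{-a}}$. The result \cite[Proposition 6.7]{EK} requires $b(1+a)>1$.

\begin{corollary}
Assume Hypothesis \ref{H}. For every $a>0$ and $0<b\le1$, there is $\eta>0$ such that $y_\pp\in Z_{N\pp^{-a}}$ for only $O(x^{1-\eta})$ primes of norm at most $x$. In particular, almost all primes with $c_\pp\in C$ avoid these sets.
\end{corollary}

\begin{proof}
The sets $Z_t$ are null and satisfy a uniform tube bound \cite[Proposition C.1]{EK}. By H\"older's inequality, their variation over $x/2<N\pp\le x$ is $O(x^{1-b(1+a)})$. So Theorem \ref{B} applies with $\alpha=\min(1,b(1+a)-1)>-1$.
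\end{proof}

\appendix
\section{Flat points of regular sets}

\begin{lemma}\label{flat}
Let $S\subset\M$ be regular of codimension $q$, and let $0<\zeta<1$. The set $N_R$ of points of $S$ that are not $(\zeta,R)$-flat satisfies $\vol(N_R^{(1/R)})=o(R^{-q})$.
\end{lemma}

\begin{proof}
Put $r=1/R$ and $k=d-q$, and let $\eta>0$. By the density theorem and Egorov's theorem, we can choose a piece $E\subset\Sigma$ and a compact set $E'\subset E$ such that $\HH^k(S\setminus E')<\eta$ and the density ratios of $E$ in $\Sigma$ tend to $1$ uniformly on $E'$. Then every point of $\Sigma$ within $5r/\zeta$ of $E'$ is within $o(r)$ of $S$.

Put $Y=S\setminus E'^{(\zeta r/4)}$ and $s=\zeta r/12$. Then $Y^{(s)}\subset S^{(s)}\setminus E'^{(s)}$. Both $S$ and $E'$ are regular, so $\vol(Y^{(s)})\le\omega_q\eta s^q$ for small $r$. By \eqref{doubling},
$$\vol(Y^{(4r/\zeta)})\ll_{\M,\zeta}\eta r^q.$$
As $\eta$ is arbitrary, it suffices to show that, for small $r$, every $z\in S$ with $d_g(z,Y)>3r/\zeta$ is $(\zeta,R)$-flat.

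Use normal coordinates at $z$, dilated by $R$. Since $z\notin Y$, some point of $E'$ is within $\zeta/4$ of the origin. In the ball of radius $4/\zeta$, the manifold $\Sigma$ is then $o(1)$-close to an affine $k$-plane through that point, uniformly in $z$. Let $V$ be the parallel linear subspace. In the ball of radius $3/\zeta$, every point of $S$ is within $\zeta/4$ of $E'$, hence within $\zeta/2+o(1)$ of $V$. Every point of $V$ in this ball is within $\zeta/4+o(1)$ of $\Sigma$, hence of $S$. For $|v|\le1/\zeta$, the points of $S$ and of $V$ nearest to $v$ lie in this ball. So the distances from $v$ to $S$ and to $V$ differ by at most $\zeta$.
\end{proof}

\end{document}
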